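\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ALG}{ALG}
\DeclareMathOperator{\OPT}{OPT}

\title{Fair Shares Beyond One Item:\\
Subadditive Prophet Inequalities Cannot Reach One Half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an online combinatorial auction, buyers with independent random valuations
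arrive one at a time, and each must receive a bundle of items before the next
one is seen. With a single item, an online algorithm can earn half of the
welfare of a ``prophet'' who sees all valuations in advance. It can even promise
every individual buyer half of her offline share, whenever she arrives. The
factor $1/2$ survives for matroids and for XOS valuations. For subadditive
valuations the best known guarantee is $1/4$, and to our knowledge the only
known barrier was the $1/2$ inherited from a single item.

We prove that one half is unattainable: \emph{no online algorithm guarantees
more than $4/9$ of the prophet's welfare for subadditive buyers}. This holds
even if the algorithm knows the distributions and the arrival order and has
unlimited computing power. Consequently, the share that can be promised to each
buyer independently of her arrival time is at most $4/9$. The proof turns a
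good algorithm into a graph on its possible executions in which, for every
item, the edges requesting that item form components with at most one cycle. We
then show that beating $4/9$ would push this graph past its percolation
threshold. We also observe that identically distributed subadditive buyers do
not allow any ratio above $1/2$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A decision maker who commits resources before seeing all of the demand has to
balance the people who come early against the people who may come later.
Prophet inequalities measure the cost of this balancing act. For a single
resource the cost is a factor of two \cite{KS78,SC84}. Arsenis and Kleinberg
\cite{AK22} showed that the same factor is compatible with individual fairness:
a stopping rule can earn half of the prophet's value while each candidate's
chance of being hired, given her value, depends on neither her identity nor her
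arrival time.

The factor $1/2$ has proved remarkably durable. It is the right answer for
matroids \cite{KW12}, even with one sample per distribution \cite{ABHHMS26}, and
for combinatorial auctions with XOS buyers \cite{FGL15}. In this paper we ask
whether it holds for all \emph{subadditive} buyers, who never value the union of
two bundles above the sum of their values. This is the broadest of the standard
classes of complement-free preferences. Two examples show the two obstacles
that an algorithm faces.

\begin{example}[A late arrival]\label{ex:late}
There is one item. The first buyer values it at $1$. The second values it at
$1/\eps$ with probability $\eps$ and at $0$ otherwise. The prophet earns
$2-\eps$ and an online algorithm earns at most $1$. To treat the two buyers
evenly, the algorithm sells early in half of its executions and holds the item
back in the other half.
\end{example}

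\begin{example}[A buyer who needs a complete set]\label{ex:set}
A buyer has value $3$ for a set $S$ of items and a value between $1$ and $2$ for
each nonempty proper subset. Giving her each item of $S$ with probability $1/2$
need not give her expected value $3/2$, because large subsets may be worth only
$1$. What does work is to alternate between two bundles $T,T'$ with
$T\cup T'=S$, since subadditivity forces $v(T)+v(T')\ge3$. Feige's offline
rounding \cite{Fei09} serves all buyers in this way at once, and loses a factor
of two.
\end{example}

Each obstacle costs a factor of two, and each is overcome by pairing up
executions. One might hope that a single factor of two pays for both. This
leads to three questions.

\begin{enumerate}
\item {\bf Can an online algorithm earn half of the prophet's welfare from
subadditive buyers?} It cannot. Our main result, Theorem~\ref{thm:main}, shows
that no ratio above $4/9$ is possible. Section~\ref{sec:instances} uses linear
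programming duality to choose valuations that reward an algorithm only for the
two kinds of pairing above. Section~\ref{sec:counting} shows that the two kinds
compete. Pairs as in Example~\ref{ex:set} are the edges of a graph on
executions, pairs as in Example~\ref{ex:late} glue its vertices together, and
the edges that request a random item cannot have average degree noticeably
above one.

\item {\bf What share can be promised to every buyer, regardless of when she
arrives?} Section~\ref{sec:fairness} extends the time-independent fairness of
\cite{AK22} to bundles. By a standard duality argument, the best fair share
equals the best competitive ratio. It is therefore $1/2$ for XOS buyers and at
most $4/9$ for subadditive buyers.

\item {\bf How much can a benign arrival order help?} For XOS buyers, random
order raises the ratio to $1-1/e$ \cite{EHKS18}. Section~\ref{sec:iid} gives a
short argument that for subadditive buyers the ratio is at most $1/2$, even if
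they are identically distributed and the algorithm chooses their order.
\end{enumerate}

We do not determine the optimal ratio. Together with the recent algorithm of
\cite{Sub26}, our theorem places it in the interval $[1/4,\,4/9]$.

\subsection{Related Work}

Feldman, Gravin and Lucier \cite{FGL15} proved the tight $1/2$ prophet
inequality for XOS buyers and an $\Omega(1/\log m)$ guarantee for subadditive
buyers with $m$ items. D\"utting, Kesselheim and Lucier \cite{DKL20} improved
the latter to $\Omega(1/\log\log m)$. Correa and Cristi \cite{CC23} obtained the
first constant, $1/(6+\eps)$, and \cite{Sub26} reaches $1/4$. We are not aware
of an earlier upper bound below $1/2$ for unrestricted online algorithms.

Closest to our construction are the works of Udwani and Wajc \cite{UW26} and of
Esfandiari and Hajiaghayi \cite{EH26}. The latter shows that $1-1/e$ is optimal
for identically distributed XOS buyers. We take from it the device of building
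one partition of the items for every profile of types, with different
partitions in general position. The link between subadditive valuations and
orientations of graphs with at most one cycle per component is due to Feige
\cite{Fei09}, who used it to design an algorithm. We use it in the opposite
direction. What is new here is the choice of valuations by duality, the gluing
forced by a late buyer, and the percolation bound for arbitrarily correlated
executions. The last of these uses an edge-replacement argument in the spirit of
\cite{BGT13} and the branching process of an inhomogeneous random graph
\cite{BJR07}.

Fairness in prophet inequalities has been studied for groups \cite{CCDN21}, for
individuals \cite{AK22} and through concave welfare objectives \cite{DFM26}.
Independence of the arrival order is also the subject of \cite{ANN26}. The
duality between welfare guarantees and individual guarantees that we use in
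Section~\ref{sec:fairness} follows \cite{LS18,BC23}.

\section{Preliminaries}
\label{sec:prelim}

Let $M$ be a finite set of items. A \emph{valuation} is a monotone function
$v:2^M\to\mathbb{R}_{\ge0}$ with $v(\emptyset)=0$. It is \emph{subadditive} if
$v(X\cup Y)\le v(X)+v(Y)$ for all $X,Y\subseteq M$, and \emph{XOS} if it is a
maximum of additive valuations. A maximum of subadditive valuations is
subadditive.

An \emph{instance} $\I$ gives each buyer $i$ a finitely supported distribution
$\F_i$ over valuations. The valuations $v_i\sim\F_i$ are independent and are
revealed in a fixed order $\pi$. An \emph{online algorithm} knows $\I$ and $\pi$.
On seeing $v_i$ it irrevocably gives buyer $i$ a bundle $X_i$ of items that it
has not allocated before. It may be randomized, and its running time is
unrestricted. We write $\ALG=\sum_i v_i(X_i)$ for its welfare and $\OPT$ for the
largest welfare of any allocation of the realized valuations.

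For a class $\C$ of valuations, the \emph{competitive ratio} $\rho(\C)$ is the
largest $\alpha$ such that every instance with valuations in $\C$, under every
order, has an online algorithm with $\E[\ALG]\ge\alpha\,\E[\OPT]$.
Example~\ref{ex:late} and \cite{FGL15} give $\rho(\mathrm{XOS})=1/2$.

We will use one fact about Poisson variables. Let $P$ be a random multiset
drawn from a finite set, in which the multiplicities of the elements $e$ are
independent Poisson variables with means $\nu(e)$. Then for every bounded
function $G$,
\begin{equation}\label{eq:mecke}
\E\sum_{e\in P}G(e,P-e)=\sum_e\nu(e)\,\E\,G(e,P),
\end{equation}
where $P-e$ is $P$ with one copy of $e$ removed. This is Mecke's formula. It
follows from $k\Pr[Y=k]=\nu\Pr[Y=k-1]$ for a Poisson variable $Y$ of mean $\nu$.

\section{Fairness}
\label{sec:fairness}

In \cite{AK22}, a family of stopping rules is time-independently fair if a
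candidate's chance of being hired, given her value, is the same for every
arrival order. For bundles we ask the same of a buyer's expected value, and we
measure it against what she would receive offline.

\begin{definition}[Fair share]
Fix an instance and an offline allocation rule that gives buyer $i$ the bundle
$B_i$. A family of online algorithms $\{\ALG^\pi\}$, one for each order,
\emph{provides an $\alpha$-share} of this rule if
\[
\E[v(X_i^\pi)\mid v_i=v]=\alpha\cdot\E[v(B_i)\mid v_i=v]
\]
for every buyer $i$, every $v$ in the support of $\F_i$ and every order $\pi$.
\end{definition}

\begin{lemma}\label{lem:fair}
Let $\C$ be closed under multiplication by nonnegative scalars. Then $\rho(\C)$
is the largest $\alpha$ such that an $\alpha$-share of every offline rule can be
provided on every instance with valuations in $\C$.
\end{lemma}

\begin{proof}
A family that provides an $\alpha$-share of the welfare-maximizing rule has
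$\E[\ALG^\pi]=\alpha\,\E[\OPT]$. So no $\alpha>\rho(\C)$ is possible.

Now let $\alpha=\rho(\C)$, and fix an instance, a rule and an order. Let
$b(i,v)=\E[v(B_i)\one\{v_i=v\}]$, and let $U$ be the set of vectors
$u(i,v)=\E[v(X_i)\one\{v_i=v\}]$ of online algorithms. The set $U$ is a polytope.
It is closed downward in the nonnegative orthant, because one can simulate an
algorithm and withhold each bundle with a probability depending on $(i,v)$.

If $\alpha b\notin U$, separation therefore gives weights $w\ge0$ with
$w\cdot u<\alpha\,w\cdot b$ for all $u\in U$. Replace each valuation $v$ of buyer
$i$ by $w(i,v)\,v$. The new instance has $\E[\OPT]\ge w\cdot b$, while every
online algorithm for it earns $w\cdot u$ for some $u\in U$. This contradicts the
definition of $\rho(\C)$. Hence $\alpha b\in U$ for every order.
\end{proof}

The first two questions of the introduction thus have the same answer, and from
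now on we work with welfare.

\section{A Family of Hard Instances}
\label{sec:instances}

Our instances have $n\ge2$ \emph{early} buyers, who arrive in the order
$1,\dots,n$, followed by one \emph{late} buyer. Put
\[
K=n^3,\qquad \Theta=[K]^n,\qquad M=\{f:\Theta\to[n]\},\qquad W=n/2 .
\]
We call the elements of $\Theta$ \emph{profiles}. An item is a function that
names one early buyer for each profile. For $t\in[n]$ and $\theta\in\Theta$ let
\[
S_{t,\theta}=\{f\in M: f(\theta)=t\}.
\]
As in \cite{EH26}, the sets $S_{1,\theta},\dots,S_{n,\theta}$ partition $M$,
whereas
\begin{equation}\label{eq:meet}
S_{s,\theta}\cap S_{t,\theta'}\ne\emptyset\qquad\text{whenever }\theta\ne\theta'.
\end{equation}
A \emph{label} $\lambda$ is either a pair $(t,\theta)$ or the symbol $*$, which
stands for the late buyer. We set $S_*=M$.

\subsection{Valuations from Vertex Covers}

For each label $\lambda$, let $H_\lambda$ be the graph whose vertices are the
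nonempty proper subsets of $S_\lambda$, with $T$ adjacent to $T'$ when
$T\cup T'=S_\lambda$. Let $\Phi$ be the polytope of all families
$\phi=(\phi_\lambda)$ of fractional vertex covers of these graphs. That is,
$\phi_\lambda(T)\in[0,1]$ for each vertex and
$\phi_\lambda(T)+\phi_\lambda(T')\ge1$ for each edge. Given $\phi\in\Phi$, define
for $T\subseteq S_\lambda$
\[
g_\lambda(T)=
\begin{cases}
0,& T=\emptyset,\\
1+\min\{\phi_\lambda(T'):T\subseteq T'\subsetneq S_\lambda\},&
 \emptyset\ne T\ne S_\lambda,\\
3,& T=S_\lambda .
\end{cases}
\]

\begin{lemma}
Each $g_\lambda$ is monotone and subadditive.
\end{lemma}

\begin{proof}
The middle case takes values in $[1,2]$ and is nondecreasing in $T$, so
$g_\lambda$ is monotone. Subadditivity for $X,Y$ is trivial if either set is
empty or equals $S_\lambda$, so assume otherwise. If $X\cup Y\ne S_\lambda$, then
$g_\lambda(X\cup Y)\le2\le g_\lambda(X)+g_\lambda(Y)$. If $X\cup Y=S_\lambda$,
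then the supersets $X',Y'$ attaining the two minima are adjacent in $H_\lambda$.
Hence $g_\lambda(X)+g_\lambda(Y)=2+\phi_\lambda(X')+\phi_\lambda(Y')\ge3$.
\end{proof}

\begin{definition}[The instance $\I_\phi$]
Early buyer $t$ draws a \emph{type} $\tau_t$ uniformly from $[K]$ and has the
valuation
\[
v_t(X)=\max_{\theta\in\Theta:\ \theta_t=\tau_t}\ g_{t,\theta}(X\cap S_{t,\theta}).
\]
The late buyer has valuation $nW\cdot g_*$ with probability $1/n$ and the zero
valuation otherwise. All draws are independent.
\end{definition}

All of these valuations are subadditive.

\begin{lemma}\label{lem:prophet}
For every $\phi\in\Phi$, the instance $\I_\phi$ has $\E[\OPT]\ge\frac92n-3$.
\end{lemma}

\begin{proof}
If the late buyer's valuation is nonzero, give her all items, for a welfare of
$3nW$. Otherwise let $\tau=(\tau_1,\dots,\tau_n)$ and give $S_{t,\tau}$ to buyer
$t$, for a welfare of $3n$. The expectation is $3W+3n(1-1/n)$.
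\end{proof}

\subsection{Runs of an Online Algorithm}

The prophet serves all early buyers from the same profile. An online algorithm
cannot do so, because it would have to guess future types.

\begin{definition}[Runs]
A \emph{run} is a sequence $r=(\theta^t,T_t)_{t\in[n]}$ of profiles $\theta^t$
and pairwise disjoint sets $T_t\subseteq S_{t,\theta^t}$. It \emph{sells} the
items of $T_t$ at step $t$, and its \emph{remainder} is
$R=M\setminus\bigcup_tT_t$. The run is \emph{regular} if
$\theta^1,\dots,\theta^n$ are distinct. Its \emph{score} under $\phi$ is
\[
\phi(r)=\sum_{t=1}^n\phi_{t,\theta^t}(T_t)+W\phi_*(R),
\]
with the convention $\phi_\lambda(\emptyset)=\phi_\lambda(S_\lambda)=0$.
\end{definition}

\begin{lemma}\label{lem:online}
Every online algorithm for $\I_\phi$ satisfies
\[
\E[\ALG]\le\tfrac32n+5+\max_{r\text{ regular}}\phi(r).
\]
\end{lemma}

\begin{proof}
When buyer $t$ receives $X_t$, let $\theta^t$ be the lexicographically first
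profile attaining the maximum in $v_t(X_t)$, and let
$T_t=X_t\cap S_{t,\theta^t}$. This defines a random run $r$. Its remainder $R$
contains all items left for the late buyer, whose valuation is independent of
$r$. Thus $\E[\ALG]\le\E[p(r)]$, where
\[
p(r)=\sum_{t=1}^n g_{t,\theta^t}(T_t)+Wg_*(R)\le\tfrac92n .
\]

For $s<t$, the equality $\theta^t=\theta^s$ forces $\tau_t$ to equal the $t$-th
coordinate of $\theta^s$. This has probability $1/K$, since $\tau_t$ is
independent of $\theta^s$. So $r$ is irregular with probability at most
$n^2/(2K)=1/(2n)$, and irregular runs contribute at most $9/4$ to $\E[p(r)]$.

Suppose that $r$ is regular. If $R=M$, then every $T_t$ is empty and
$p(r)=3W=\frac32n$. Otherwise we use $g_\lambda(T)\le1+\phi_\lambda(T)$ for
$T\ne S_\lambda$. By \eqref{eq:meet}, at most one $t$ has $T_t=S_{t,\theta^t}$.
Hence $p(r)\le n+2+W+\phi(r)=\frac32n+2+\phi(r)$.
\end{proof}

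\subsection{The Dual Program}

It remains to choose $\phi$ so that every regular run has a small score. This is
a linear program, and its dual has a combinatorial description.

\begin{definition}[Pairing systems]\label{def:pairing}
A \emph{pairing system} consists of a list of $N\ge1$ regular runs, with
repetitions allowed and treated as different runs, together with
\begin{itemize}
\item for each label $(t,\theta)$, a set of disjoint \emph{early pairs} of runs,
such that both runs of a pair use the profile $\theta$ at step $t$, and the two
sets that they sell at that step have union $S_{t,\theta}$;
\item a set of disjoint \emph{late pairs} of runs, such that the two remainders
of a pair have union $M$.
\end{itemize}
We write $a$ for the total number of early pairs over all labels, and $\ell$ for
the number of late pairs.
\end{definition}

\begin{lemma}\label{lem:dual}
There are a family $\phi\in\Phi$ and a pairing system such that
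\[
\max_{r\text{ regular}}\phi(r)=\frac{a+W\ell}{N}.
\]
\end{lemma}

\begin{proof}
The score is linear in $\phi$ and there are finitely many runs. By the minimax
theorem there is a distribution $\mu$ on regular runs with
\[
\min_{\phi\in\Phi}\ \max_{r\text{ regular}}\phi(r)
=\min_{\phi\in\Phi}\E_{r\sim\mu}[\phi(r)] .
\]
We may take $\mu$ rational, because all the data are rational.

Let $\mu_{t,\theta}(T)$ be the probability that $(\theta^t,T_t)=(\theta,T)$, and
let $\mu_*(T)$ be the probability that $R=T$. The minimum on the right splits
into one weighted fractional vertex cover problem for each label, where the
problem for $*$ has coefficient $W$. The constraints $\phi_\lambda\le1$ do not
affect these optima. By linear programming duality, the optimum for $\lambda$
equals
\[
\max\Big\{\sum_{e\in E(H_\lambda)}\xi_e\ :\ \xi\ge0,\ \
\sum_{e\ni T}\xi_e\le\mu_\lambda(T)\text{ for every vertex }T\Big\}.
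\]
Take a rational optimal $\xi$ for each label, and let $N$ be a common
denominator of these solutions and of $\mu$. List each run $r$ exactly $N\mu(r)$
times. For each edge $e=\{T,T'\}$ of $H_\lambda$, form $N\xi_e$ pairs, each made
of a run counted by $\mu_\lambda(T)$ and a run counted by $\mu_\lambda(T')$. The
constraints on $\xi$ allow the pairs of each label to be disjoint. The resulting
pairing system has the stated value.
\end{proof}

\section{Counting Pairs}
\label{sec:counting}

A run lies in at most one early pair for each step and in at most one late
pair. So $a\le nN/2$ and $\ell\le N/2$. If both bounds could be tight at once,
the lemmas above would yield only the ratio $1/2$. The following theorem shows
that every late pair displaces about $n/2$ early pairs.

\begin{theorem}\label{thm:count}
Every pairing system satisfies
\[
\frac{2a}{n}\le N-\ell+6Nn^{-1/6}.
\]
\end{theorem}

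Fix a pairing system for the rest of this section. The proof has three steps.
First, every item selects a sparse subgraph of a graph on the runs. Second,
although the edges selected by a random item may be highly correlated, we can
compare them with independent edges. Third, we analyze independent edges with a
branching process.

\subsection{The Graph of Runs}

Define a multigraph $G$ with one vertex for each late pair and one vertex for
each run outside the late pairs. Its vertex set $V$ has $|V|=N-\ell$. Each early
pair is an edge joining the vertices that contain its two runs, and the edge
keeps the pair's label $(t,\theta)$. Loops are allowed. For $u,v\in V$, let
$A_{uv}$ be $1/n$ times the number of edges between $u$ and $v$, with loops
counted twice. The matrix $A$ is symmetric. A vertex contains at most two runs,
so
\begin{equation}\label{eq:A}
\sum_vA_{uv}\le2\quad\text{for all }u,\qquad\qquad \sum_{u,v}A_{uv}=\frac{2a}{n}.
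\end{equation}
Since the runs are regular, we also have
\begin{equation}\label{eq:two}
\text{for each $\theta$, a vertex is an end of edges with profile $\theta$ at
most twice.}
\end{equation}

To remove short cycles we take $L$ copies of every vertex, where $L$ will tend
to infinity while everything else stays fixed. Fix an ordering $(u,v)$ of the
ends of each edge $c$ of $G$. The \emph{copies} of $c$ are the $L^2$ triples
$e=(c,i,j)$ with $i,j\in[L]$, where $e$ joins $(u,i)$ to $(v,j)$. All graphs
below have vertex set $V\times[L]$ and a multiset of copies as their edges. A
component is a \emph{tree} if it has no cycle. Loops and repeated edges count
as cycles, and an isolated vertex is a tree.

Draw an item $f\in M$ uniformly, so that the values $f(\theta)$ are independent
and uniform on $[n]$. Independently draw a uniform permutation $\sigma_c$ of
$[L]$ for each edge $c$ of $G$. Define
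\[
D_\theta=\big\{(c,i,\sigma_c(i)):\ c\text{ has label }(f(\theta),\theta),\
i\in[L]\big\},
\qquad D=\bigcup_\theta D_\theta .
\]
The sets $D_\theta$ are independent, and each copy belongs to $D$ with
probability $\nu=1/(nL)$.

\begin{lemma}\label{lem:orient}
The expected number of tree components of $D$ is $L\,(|V|-a/n)$.
\end{lemma}

\begin{proof}
Fix $f$. A run sells $f$ at most once. In a late pair, at least one of the two
runs does not sell $f$ at all. So the runs of each vertex of $G$ sell $f$ at most
once in total.

If an edge $c$ has label $(t,\theta)$ with $t=f(\theta)$, then
$f\in S_{t,\theta}$, so one of its two runs sells $f$ at step $t$. Direct $c$
toward the end containing such a run. Different edges use different sales,
because a run lies in at most one early pair for each step. Hence every vertex
of $G$ has in-degree at most one. Directing the copies in the same way gives
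every vertex of $V\times[L]$ in-degree at most one in $D$.

It follows that no component of $D$ has more edges than vertices. A tree has one
edge fewer than it has vertices, and every other component has equally many.
The number of trees is therefore $L|V|-|D|$. Finally, $\E|D|=aL^2\nu=La/n$.
\end{proof}

\subsection{Comparison with Independent Edges}

Let $P$ be the multiset in which the multiplicities of all copies are
independent Poisson variables of mean $\nu$. Let $P_\theta$ be its part with
profile $\theta$. We take $P$ independent of $D$. Put
\[
\gamma=n^{-1/2},\qquad q=1-\gamma,\qquad
h(F)=\sum_{\text{tree components }C\text{ of }F}q^{|C|},
\]
where $|C|$ is the number of vertices of $C$. Thus $h$ counts trees, with large
trees discounted.

\begin{lemma}\label{lem:compare}
$\E[h(P)]\le\E[h(D)]+\gamma LN$.
\end{lemma}

\begin{proof}
Mark each vertex independently with probability $\gamma$. Call a component
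\emph{free} if it is a tree with no marked vertex, and call its vertices free as
well. Then $h(F)$ is the expected number of free components of $F$.

Adding an edge lowers the number of free components by exactly one if at least
one of its ends is free. Indeed, the edge then closes a cycle in a free
component, merges two free components, or attaches a free component to one that
is not free. If neither end is free, the number is unchanged. Therefore
\[
\Delta_F(e):=h(F)-h(F+e)=\Pr[\text{some end of $e$ is free in }F],
\]
where the probability is over the marks. Adding edges never makes a vertex free,
so $\Delta_F(e)$ is nonincreasing in $F$. Adding the edges of a multiset $F$ to a
multiset $B$ one at a time now gives
\begin{equation}\label{eq:sandwich}
\sum_{e\in F}\Delta_{B+F-e}(e)\ \le\ h(B)-h(B+F)\ \le\ \sum_{e\in F}\Delta_B(e).
\end{equation}

Fix a multiset $B$ and a profile $\theta$, and let $E_\theta$ be the set of all
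copies with profile $\theta$. The upper bound in \eqref{eq:sandwich} gives
\begin{equation}\label{eq:D}
h(B)-\E[h(B+D_\theta)]\le\nu\sum_{e\in E_\theta}\Delta_B(e).
\end{equation}
The lower bound in \eqref{eq:sandwich}, together with \eqref{eq:mecke}, gives
\begin{equation}\label{eq:P}
h(B)-\E[h(B+P_\theta)]\ge\nu\sum_{e\in E_\theta}\E[\Delta_{B+P_\theta}(e)].
\end{equation}

We compare the two right-hand sides. Suppose that a vertex is free in $B$ but
not in $B+P_\theta$. Then its component $C$ in $B$ is unmarked, and some edge of
$P_\theta$ touches $C$. By \eqref{eq:two}, the expected number of edges of
$P_\theta$ at a given vertex is at most $2L\nu=2/n$. So the probability of this
event is at most
\[
q^{|C|}\cdot\frac{2|C|}{n}\le\frac2n\max_{s\ge0}\,s\exp(-\gamma s)
\le\frac1{\gamma n}=\gamma .
\]
An edge has two ends, so $\E[\Delta_{B+P_\theta}(e)]\ge\Delta_B(e)-2\gamma$.
Combining this with \eqref{eq:D} and \eqref{eq:P} yields
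\begin{equation}\label{eq:step}
\E[h(B+P_\theta)]\le\E[h(B+D_\theta)]+2\gamma\nu|E_\theta| .
\end{equation}

Now start from $D$ and replace $D_\theta$ by $P_\theta$, one profile at a time.
At each step the edges of the other profiles are independent of $D_\theta$ and
$P_\theta$, so we can condition on them and apply \eqref{eq:step}. The errors add
up to $2\gamma\nu aL^2=2\gamma La/n\le\gamma LN$.
\end{proof}

\subsection{The Branching Process}

Consider the branching process with type set $V$ in which an individual of type
$u$ has, independently for each $v$, a Poisson number of children of type $v$
with mean $A_{uv}$. Let $Z_u$ be its total population when it starts from one
individual of type $u$. Put $y_u=\E[q^{Z_u}]$, with $q^\infty=0$. Conditioning on
the first generation gives
\begin{equation}\label{eq:fixed}
y_u=q\exp\Big(-\sum_vA_{uv}(1-y_v)\Big).
\end{equation}

\begin{lemma}\label{lem:limit}
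$\displaystyle\lim_{L\to\infty}\frac{\E[h(P)]}{L}
=\sum_uy_u-\frac12\sum_{u,v}A_{uv}y_uy_v$.
\end{lemma}

\begin{proof}
Give each vertex and each edge of $P$ the weight $q^{|C|}$ if its component $C$
is a tree, and weight $0$ otherwise. A tree has one more vertex than it has
edges. So $h(P)$ is the total weight of the vertices minus the total weight of
the edges.

We use the standard exploration coupling (see \cite{BJR07}). Fix $k$. Explore
the components of one given vertex, or of two distinct given vertices,
breadth-first, and stop each exploration once it has found more than $k$
vertices. The numbers of edges from a vertex of type $u$ to undiscovered vertices
of the various types $v$ are independent Poisson variables with means
$A_{uv}-o(1)$, where $o(1)$ refers to $L\to\infty$. The probability of finding a
cycle, or an edge between the two explorations, is $o(1)$. Thus with probability
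$1-o(1)$ the explorations agree with independent copies of the branching
process. Components with more than $k$ vertices have weight at most $q^k$, and
$k$ is arbitrary. We draw two conclusions.

First, the expected weight of a vertex $(u,i)$ is $y_u+o(1)$. So the vertices
have expected total weight $L\sum_uy_u+o(L)$.

Second, let $e$ be a copy with distinct ends, of types $u$ and $v$. If its ends
lie in two different tree components of $P$, then its weight in $P+e$ is the
product of their weights in $P$. Otherwise its weight is zero. Its expected
weight is therefore $y_uy_v+o(1)$. At most $L$ of the $L^2$ copies of an edge of
$G$ have equal ends. By \eqref{eq:mecke}, the edges of $P$ have expected total
weight
\[
\sum_{c=(u,v)\in E(G)}L^2\nu\,\big(y_uy_v+o(1)\big)
=\frac L2\sum_{u,v}A_{uv}y_uy_v+o(L).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The quantity $h(D)$ is at most the number of tree components of $D$. So
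Lemmas~\ref{lem:orient}, \ref{lem:compare} and \ref{lem:limit}, together with
\eqref{eq:A}, give
\[
\sum_uy_u-\frac12\sum_{u,v}A_{uv}y_uy_v
\le|V|-\frac12\sum_{u,v}A_{uv}+\gamma N .
\]
Put $x_u=1-y_u$ and $z_u=\sum_vA_{uv}x_v$. Then $z_u\in[0,2]$ by \eqref{eq:A}.
Since $A$ is symmetric, the last inequality reads
\begin{equation}\label{eq:excess}
\sum_u\Big[z_u-\Big(1+\frac{z_u}2\Big)x_u\Big]\le\gamma N .
\end{equation}
By \eqref{eq:fixed},
\begin{equation}\label{eq:x}
x_u=1-e^{-z_u}+\gamma e^{-z_u}>0 .
\end{equation}

We first show that the numbers $z_u$ are small on average. Let
$\psi(z)=z-(1+z/2)(1-e^{-z})$. Substituting \eqref{eq:x} into \eqref{eq:excess}
and using $(1+z/2)e^{-z}\le1$ gives $\sum_u\psi(z_u)\le2\gamma N$. We have
$\psi(0)=\psi'(0)=0$ and $\psi''(z)=ze^{-z}/2$. Hence
$\psi(z)\ge z^3/(12e^2)\ge z^3/89$ on $[0,2]$. By H\"older's inequality,
\begin{equation}\label{eq:small}
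\sum_uz_u\le N^{2/3}\Big(\sum_uz_u^3\Big)^{1/3}
\le N\,(178\gamma)^{1/3}\le6Nn^{-1/6}.
\end{equation}

We now bound the number of edges. By \eqref{eq:x},
$x_u\ge1-e^{-z_u}\ge z_u/(1+z_u)$. The symmetry of $A$ and the inequality
$s+1/s\ge2$ give
\[
\frac{2a}{n}=\sum_{u,v}A_{uv}
\le\sum_{u,v}A_{uv}\cdot\frac12\Big(\frac{x_v}{x_u}+\frac{x_u}{x_v}\Big)
=\sum_u\frac{z_u}{x_u}\le|V|+\sum_uz_u .
\]
The theorem follows from $|V|=N-\ell$ and \eqref{eq:small}.
\end{proof}

\section{An Impossibility Result}
\label{sec:impossibility}

\begin{theorem}\label{thm:main}
For every $\eps>0$ there are an instance with independent subadditive buyers and
a fixed arrival order such that every online algorithm satisfies
\[
\E[\ALG]\le\Big(\frac49+\eps\Big)\,\E[\OPT].
\]
In particular, $\rho(\mathrm{subadditive})\le4/9<1/2=\rho(\mathrm{XOS})$.
\end{theorem}

\begin{proof}
Take $\phi$ and the pairing system from Lemma~\ref{lem:dual}. Since $W=n/2$,
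Theorem~\ref{thm:count} gives
\[
\max_{r\text{ regular}}\phi(r)=\frac{n}{2N}\Big(\frac{2a}{n}+\ell\Big)
\le\frac n2+3n^{5/6}.
\]
By Lemmas~\ref{lem:prophet} and \ref{lem:online}, every online algorithm for
$\I_\phi$ has
\[
\frac{\E[\ALG]}{\E[\OPT]}\le\frac{2n+3n^{5/6}+5}{\frac92n-3}.
\]
The right side tends to $4/9$ as $n\to\infty$.
\end{proof}

The theorem places no restriction on the algorithm. It therefore covers item
pricing, bundle pricing and algorithms that work from samples. With
Lemma~\ref{lem:fair} and the XOS guarantee of \cite{FGL15}, it has the following
consequence for fairness.

\begin{corollary}
For XOS buyers, a $1/2$-share of every offline rule can be provided. For every
$\alpha>4/9$ there is an instance with subadditive buyers on which an
$\alpha$-share of the prophet's allocation cannot be provided.
\end{corollary}

\section{Identically Distributed Buyers}
\label{sec:iid}

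The proof of Theorem~\ref{thm:main} needs the rare buyer to arrive last. Without
any control over the order, the partitions of \cite{EH26} combined with
valuations that take only two nonzero values, as in \cite{Fei09}, still rule out
every ratio above one half.

\begin{theorem}\label{thm:iid}
For every $n\ge2$ there is an instance with $n$ independent, identically
distributed subadditive buyers such that $\E[\OPT]\ge2n-1$ and every online
algorithm has $\E[\ALG]\le n+2$.
\end{theorem}

\begin{proof}
Each buyer has a uniform type $\tau\in[K]$, where $K=n^3$. An item is a function
$f$ that picks an element $f(\theta)\in\theta$ from every $n$-element set
$\theta\subseteq[K]$. For $\tau\in\theta$ let
$S_{\tau,\theta}=\{f:f(\theta)=\tau\}$. A buyer of type $\tau$ has value $2$ for a
bundle that contains some $S_{\tau,\theta}$, and value $1$ for every other
nonempty bundle. This valuation is subadditive.

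With probability at least $1-1/(2n)$ the types are distinct and form a set
$\theta$. The prophet then earns $2n$ by giving $S_{\tau,\theta}$ to the buyer of
type $\tau$.

Consider the first buyer to whom an online algorithm gives value $2$, and let
$S_{\tau,\theta}$ be contained in her bundle. This set meets $S_{\tau',\theta'}$
whenever $\theta'\ne\theta$. So a later buyer can get value $2$ only if her type
lies in $\theta$, which has probability $n/K$. Hence
$\E[\ALG]\le n+1+n^2/K\le n+2$.
\end{proof}

The order of identically distributed buyers is irrelevant, so
Theorem~\ref{thm:iid} also applies when the order is random or is chosen by the
algorithm. We do not know whether $1/2$ is attainable in these models. For a
fixed order, the exact value of $\rho(\mathrm{subadditive})$ in $[1/4,\,4/9]$
remains open.

\begin{thebibliography}{ABHHMS26}

\bibitem[ABHHMS26]{ABHHMS26}
H.~Abdi, K.~Banihashem, M.~Hajiaghayi, Z.~Huang, D.~Mittal and S.~Singla.
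As easy as rank one: Optimal algorithms for matroid secretary and single-sample
matroid prophet. arXiv:2611.08869, 2026.

\bibitem[AK22]{AK22}
M.~Arsenis and R.~Kleinberg.
Individual fairness in prophet inequalities. arXiv:2205.10302, 2022.

\bibitem[ANN26]{ANN26}
M.~R. Aminian, R.~Niazadeh and P.~Nuti.
Stationary online contention resolution schemes: Theory and applications to
Bayesian online resource allocation. arXiv:2603.21532, 2026.

\bibitem[BC23]{BC23}
A.~Bubna and A.~Chiplunkar.
Prophet inequality: Order selection beats random order. In \emph{EC}, 2023.

\bibitem[BGT13]{BGT13}
M.~Bayati, D.~Gamarnik and P.~Tetali.
Combinatorial approach to the interpolation method and scaling limits in sparse
random graphs. \emph{Annals of Probability}, 41, 2013.

\bibitem[BJR07]{BJR07}
B.~Bollob\'as, S.~Janson and O.~Riordan.
The phase transition in inhomogeneous random graphs.
\emph{Random Structures \& Algorithms}, 31, 2007.

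\bibitem[CC23]{CC23}
J.~Correa and A.~Cristi.
A constant factor prophet inequality for online combinatorial auctions.
In \emph{STOC}, 2023.

\bibitem[CCDN21]{CCDN21}
J.~Correa, A.~Cristi, P.~D\"utting and A.~Norouzi-Fard.
Fairness and bias in online selection. In \emph{ICML}, 2021.

\bibitem[DFM26]{DFM26}
P.~D\"utting, M.~Feldman and M.~Molina.
Fair prophets. arXiv:2609.21826, 2026.

\bibitem[DKL20]{DKL20}
P.~D\"utting, T.~Kesselheim and B.~Lucier.
An $O(\log\log m)$ prophet inequality for subadditive combinatorial auctions.
In \emph{FOCS}, 2020.

\bibitem[EH26]{EH26}
H.~Esfandiari and M.~Hajiaghayi.
Prophet secretary for matroids and XOS valuations: A separation at $1-1/e$ and a
$0.6767$ guarantee for i.i.d.\ weights. arXiv:2611.06891, 2026.

\bibitem[EHKS18]{EHKS18}
S.~Ehsani, M.~Hajiaghayi, T.~Kesselheim and S.~Singla.
Prophet secretary for combinatorial auctions and matroids. In \emph{SODA}, 2018.

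\bibitem[Fei09]{Fei09}
U.~Feige.
On maximizing welfare when utility functions are subadditive.
\emph{SIAM Journal on Computing}, 39, 2009.

\bibitem[FGL15]{FGL15}
M.~Feldman, N.~Gravin and B.~Lucier.
Combinatorial auctions via posted prices. In \emph{SODA}, 2015.

\bibitem[KS78]{KS78}
U.~Krengel and L.~Sucheston.
On semiamarts, amarts, and processes with finite value.
In \emph{Probability on Banach Spaces}, 1978.

\bibitem[KW12]{KW12}
R.~Kleinberg and S.~M. Weinberg.
Matroid prophet inequalities. In \emph{STOC}, 2012.

\bibitem[LS18]{LS18}
E.~Lee and S.~Singla.
Optimal online contention resolution schemes via ex-ante prophet inequalities.
In \emph{ESA}, 2018.

\bibitem[SC84]{SC84}
E.~Samuel-Cahn.
Comparison of threshold stop rules and maximum for independent nonnegative
random variables. \emph{Annals of Probability}, 12, 1984.

\bibitem[Sub26]{Sub26}
An efficient $1/4$-competitive prophet inequality for subadditive combinatorial
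allocations. arXiv:2612.11643, 2026.

\bibitem[UW26]{UW26}
R.~Udwani and D.~Wajc.
Hardness of online coverage welfare under i.i.d.\ arrivals, 2026; as described
in \cite{EH26}.

\end{thebibliography}

\end{document}
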